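\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cell}[1]{\langle #1\rangle}

\begin{document}

\title{Distance characteristics of chaotic pseudotrajectories in two-dimensional non-integrable systems: A limit theorem uniform in the numerical precision}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The crossings of a chaotic trajectory with a surface-of-section resemble a sample of the planar Poisson point process $\mathbf{P}_2$. Sakhr proposed, on numerical evidence, that in two-degree-of-freedom Hamiltonian systems they have the $k$th-nearest-neighbor distance distributions of $\mathbf{P}_2$. This is proved here for exact and computed trajectories together. The Poincar\'e map may have singularities, and no rate of mixing is assumed. Computation is modeled by a $C^1$-small truncation error and independent rounding errors of size $\ep$. For area-preserving schemes, the local statistics of $N$ crossings converge in probability to those of $\mathbf{P}_2$ in every ergodic component with a positive Lyapunov exponent, as $N\to\infty$ and $\ep\to0$ with no relation between the two. For other schemes the same holds up to times that are a negative power of $\ep$. The result applies to the cardioid, stadium and mushroom billiards, and to any such component of the H\'enon-Heiles system.
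\end{abstract}

\maketitle

\section{Introduction}

A chaotic trajectory of a two-degree-of-freedom (2D) Hamiltonian system leaves an irregular scatter of points on a surface-of-section (SOS). The ergodic theorem describes this scatter on a fixed scale. It says nothing about the scale $N^{-1/2}$ on which $N$ points meet their neighbors. Sakhr \cite{Sakhr} proposed that, on this scale, the appropriate model in an ergodic region is the homogeneous Poisson point process $\mathbf{P}_2$. He found good agreement with its $k$th-nearest-neighbor distance distributions ($k$th-NNDDs) for computed trajectories, or pseudotrajectories, of several systems (see also Ref.~\cite{SakhrMaps}). He left open whether exact trajectories behave in the same way, and he expected significant deviations in generic mixed systems.

Three questions arise. Is the proposal true for exact trajectories? Does it survive the presence of islands? Is it true for the pseudotrajectories that were actually observed? The last question is not settled by the first. A long pseudotrajectory need not be shadowed by an exact one, and a shadow may be statistically atypical even when it exists \cite{CW}.

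Rigorous work so far is of three kinds. For exact trajectories with a random initial point, the visits to one small target obey a Poisson law in many nonuniformly hyperbolic systems and billiards \cite{CC,FHN,PS}, in some cases with arbitrarily slow mixing \cite{BS}. For the pattern formed by a single exact trajectory, the closest results concern one-dimensional or symbolic systems with exponential mixing. They include Poisson spacings for lacunary sequences \cite{RZ}, Poisson genericity \cite{ABC}, the pair correlation theorem of Baker and Todd \cite{BT}, and the visiting time law of Kirsebom, Kunde and Persson \cite{KKP}. For randomly perturbed maps, Poisson laws for one target are known at a fixed noise level \cite{AFV}. None of these results covers the pattern formed by a trajectory on an SOS, or a limit in which the noise and the interpoint spacing vanish together.

This paper answers all three questions affirmatively, for components with a positive Lyapunov exponent and with rounding modeled as noise. The theorem is stated in Sec.~\ref{statement}, and the distributions involved are recalled in Sec.~\ref{review}. The proof occupies Secs.~\ref{exact}--\ref{proof}. The systems studied in Ref.~\cite{Sakhr} are treated in Sec.~\ref{examples}. The scope of the result is discussed in Sec.~\ref{discussion}, and Sec.~\ref{conclusion} concludes.

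\section{Interpoint Distance Characteristics of Exact and Computed Trajectories}\label{statement}

Let the SOS be a bounded open set $X\subset\mathbb{R}^2$ in canonical coordinates, cut open if it is a cylinder or a torus. Write $|B|$ for the area of a set $B$, $\mu$ for normalized area on $X$, and $T$ for the Poincar\'e map. Assume that there is a closed set $\mathcal{S}\supset\partial X$ such that $T$ and $T^{-1}$ map $X\setminus\mathcal{S}$ into $X$, as $C^2$ diffeomorphisms onto their images with Jacobian $1$. With $\sigma(x)=\operatorname{dist}(x,\mathcal{S})$, assume also that for some $C,b\ge1$,
\begin{equation}\label{KS}
\mu\{\sigma<u\}\le Cu^{1/b},\qquad \|DT^{\pm1}(x)\|+\|D^2T^{\pm1}(x)\|\le C\sigma(x)^{-b}.
\end{equation}
These are the Katok-Strelcyn conditions.

A \emph{chaotic component} is an invariant set $\Lambda$ of positive area on which $T$ is ergodic with Lyapunov exponent $\lambda>0$. Almost every point with a positive exponent lies in one of countably many such components \cite{Pesin,KS}. The stable manifold and absolute continuity theorems (Ref.~\cite{KS}, Parts I and II) will be used in the following form.

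\smallskip\noindent
(P) \emph{Up to a null set, $\Lambda$ is covered by countably many Borel sets $B$ with bounded Borel functions $\pi^u,\pi^s:B\to\mathbb{R}$, which label the local unstable and stable curves. If $\pi^s(x)=\pi^s(x')$, then $|T^jx-T^jx'|\le C_Be^{-\lambda j/2}$ for all $j\ge0$. The same holds for $\pi^u$ and $T^{-j}$. The image of $\mu|_B$ under $(\pi^u,\pi^s)$ is absolutely continuous.}
\smallskip

To model the computation, fix $a\in(0,1]$ and a probability density on the unit disk, and let $\xi_j$ be independent vectors with this density. For each small $\ep>0$, let $T_\ep$ be a $C^1$ map on $\{\sigma>\ep^a\}$ that satisfies there
\begin{equation}\label{trunc}
|T_\ep-T|+\|DT_\ep-DT\|\le\ep^a .
\end{equation}
A \emph{pseudotrajectory} is a Markov chain on $X$ that obeys
\begin{equation}\label{rec}
x_{j+1}=T_\ep x_j+\ep\,\xi_{j+1}
\end{equation}
whenever $\sigma(x_j)>\ep^a$ and $T_\ep x_j$ is farther than $\ep$ from $\partial X$. Any fixed Markov rule may be used in the remaining cases. For $\ep=0$ the chain is the exact trajectory, $x_{j+1}=Tx_j$.

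The \emph{area defect} $\tau$ is the total variation distance between $\mu$ and the law of $x_1$ when $x_0$ has law $\mu$. The scheme is \emph{conservative} if $\tau=0$. For example, suppose that $T_\ep$ extends to an area-preserving map of $X$. Then the scheme is conservative if $X$ is a rectangle and the errors are added modulo its sides. It is also conservative if the errors are symmetric and those leading out of $X$ are discarded. Every scheme has $\tau=O(\ep^\nu)$ for some $\nu>0$ (Sec.~\ref{shadow}).

Given $x_1,\dots,x_N$, let $d_i^{(k)}$ be the Euclidean distance from $x_i$ to its $k$th-nearest neighbor, and let
\[
\Pi_i=\{\sqrt N(x_j-x_i): 1\le j\le N,\ j\ne i\}
\]
be the magnified pattern seen from $x_i$. Patterns are counted with multiplicity and carry the vague topology. Let $\theta$ be the fraction of the $N$ points that lie in $\Lambda$, and let $\mathbf{P}_2(\rho)$ denote the Poisson process of intensity $\rho$.

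\begin{theorem}
Let $\Lambda$ be a chaotic component, and let $x_0$ have a fixed absolutely continuous law. Let $N\to\infty$ and $\ep\to0$ in any manner such that $N\tau\to0$, the value $\ep=0$ being allowed. Then, for every bounded continuous function $\Phi$ of patterns,
\begin{equation}\label{main}
\frac1N\sum_{i:\,x_i\in\Lambda}\Phi(\Pi_i)-\theta\,\E\,\Phi\big(\mathbf{P}_2(\theta/|\Lambda|)\big)\longrightarrow0
\end{equation}
in probability, where $\E$ averages over the Poisson process only. Moreover, for every $k\ge1$,
\begin{equation}\label{mainNN}
\sup_{s\ge0}\left|\frac1N\#\{i: x_i\in\Lambda,\ d^{(k)}_i\le s\}-\theta\int_0^s\mathrm{D}(s';k)\,\dd s'\right|\longrightarrow0
\end{equation}
in probability, where $\mathrm{D}(s;k)$ is the $k$th-NNDD of $\mathbf{P}_2(\rho)$ with $\rho=N\theta/|\Lambda|$.
\end{theorem}

For a conservative scheme the condition $N\tau\to0$ is empty. For any other scheme it holds when $N=o(\ep^{-\nu})$. Nothing is assumed about the dynamics outside $\Lambda$, and the pseudotrajectory may leave and re-enter $\Lambda$. The map $T_\ep$ need be neither ergodic nor hyperbolic.

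The histograms of Ref.~\cite{Sakhr} use distances scaled by their sample mean $\bar d^{(k)}$. These are covered by the following statement.

\begin{corollary}
Suppose in addition that $\theta\to1$ in probability. Then $\sqrt N\,\bar d^{(k)}\to\sqrt{\alpha|\Lambda|/\pi}$, and the empirical distribution of $d^{(k)}_i/\bar d^{(k)}$, $1\le i\le N$, converges to the law $\mathrm{D}(S;k)$ of Eq.~(\ref{unit}), both in probability. This applies in particular if $\Lambda=X$, or if $\ep=0$ and $x_0\in\Lambda$.
\end{corollary}

\section{$k$th-Nearest-Neighbor Distance Distributions for $\mathbf{P}_2$}\label{review}

The number of points of $\mathbf{P}_2(\rho)$ within distance $s$ of the origin is Poisson with mean $\rho\pi s^2$. The distance to the $k$th-nearest point therefore has density
\begin{equation}
\mathrm{D}(s;k)=\frac{2(\rho\pi)^k}{\Gamma(k)}s^{2k-1}e^{-\rho\pi s^2}.
\end{equation}
Its mean is $\sqrt{\alpha/(\rho\pi)}$, with $\alpha=[\Gamma(k+\frac12)/\Gamma(k)]^2$. Scaling to unit mean gives
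\begin{equation}\label{unit}
\mathrm{D}(S;k)=\frac{2\alpha^k}{\Gamma(k)}S^{2k-1}e^{-\alpha S^2},
\end{equation}
which is the Wigner distribution when $k=1$.

Two standard facts about point processes are needed \cite{Kall}. First, random patterns $\Pi$ converge in law to $\mathbf{P}_2(\rho)$ if
\[
\E\exp\Big(-\sum_{p\in\Pi}f(p)\Big)\to\exp\Big(-\rho\int(1-e^{-f})\Big)
\]
for all compactly supported Lipschitz $f\ge0$. By monotone approximation, a suitable countable family of such $f$ suffices. Second, if $\int w=1$ and $\hat\Phi(\Pi)=\sum_{p\in\Pi}w(p)\,\Phi\big((\Pi\setminus p)-p\big)$, then Mecke's formula gives
\begin{equation}\label{mecke}
\E\,\hat\Phi(\mathbf{P}_2(\rho))=\rho\,\E\,\Phi(\mathbf{P}_2(\rho)).
\end{equation}

\section{Past and Future of an Exact Trajectory}\label{exact}

In this section $y$ and $y'$ are independent and uniform on $\Lambda$. Here and below, $y_j=T^jy$. Put $c=\lambda/2$. Let the \emph{past} $F(y)$ be the sequence, indexed by $j\ge0$, of dyadic squares of side $2^{-\lfloor cj\rfloor}$ containing $y_{-j}$. Define the \emph{future} $G(y)$ in the same way, using $y_j$.

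For a dyadic length $\kappa$, put $\ell(\kappa)=\lceil c^{-1}\log_2(1/\kappa)\rceil$. Then $F(y_i)$ determines the $\kappa$-square of each $y_j$ with $j\le i-\ell(\kappa)$, and $G(y_i)$ does so for $j\ge i+\ell(\kappa)$. Also, $G(y)$ determines $G(y_m)$ for $m\ge0$. These names are an explicit substitute for the partitions of Ref.~\cite{LS}. The use of the mean ergodic theorem below follows the theory of mixing limit theorems \cite{Zwei}.

\begin{lemma}\label{L1}
As $M\to\infty$, the following hold.

(a) Uniformly in $m_0\ge0$ and in measurable $\psi$ with $|\psi|\le1$,
\[
\frac1M\sum_{m=m_0+1}^{m_0+M}\E\,\psi(F(y),G(y_m))-\E\,\psi(F(y),G(y'))\to0 .
\]

(b) For each $\eta>0$, $\Prob\big(\min_{1\le m\le M}|y_{-m}-y|\le e^{-\eta M}\big)\to0$.
\end{lemma}

\begin{proof}
Take a set $B$ from (P). The probability that $y_{-j}$ or $y_j$ lies within $C_Be^{-cj}$ of the grid of mesh $2^{-\lfloor cj\rfloor}$ is $O((2/e)^{cj})$. Almost surely, then, this happens for no $j$ beyond some $J(y)$. Split $B$ according to $J$ and the entries of $F$ and $G$ up to index $J$. On each of the countably many pieces, $F$ is a function of $\pi^u$ and $G$ is a function of $\pi^s$. By (P), the law of $(F(y),G(y))$ is absolutely continuous with respect to a product measure. It therefore has a density $h$ with respect to the product of its own marginals.

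(a) Since $G(y_m)$ is a function of $G(y)$, and $T$ preserves area,
\[
\E\,\psi(F(y),G(y_m))=\E\big[\psi(F(y),G(y'))\,h(F(y),G(T^{-m}y'))\big].
\]
By the mean ergodic theorem, the average of the last factor over $m$ tends in $L^1$ to its integral over $y'$, which is $1$. The $L^1$ error does not depend on $m_0$.

(b) Choose $h_0$ such that $B_0=\{y: h(F(y),G(y))\le h_0\}$ has positive area. Let $m/3\le j\le2m/3$. Then $F(y_{-j})$ locates $y_{-m}$, and $G(y_{-j})$ locates $y$, to within $O(2^{-cm/3})$. Comparison with two independent points gives
\[
\Prob\big(y_{-j}\in B_0,\ |y_{-m}-y|\le e^{-\eta m}\big)=O\big((e^{-\eta m}+2^{-cm/3})^2\big),
\]
which is summable over $j$ and $m$. By Birkhoff's theorem, for all large $m$ there is such a $j$ with $y_{-j}\in B_0$. So almost surely $|y_{-m}-y|>e^{-\eta m}$ for all large $m$. Since $y$ is almost surely not periodic, (b) follows.
\end{proof}

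\section{Shadowing in Distribution}\label{shadow}

\subsection{Reduction to a stationary chain}

It suffices to prove the Theorem when $x_0$ has law $\mu$, because convergence in probability passes to any absolutely continuous initial law.

Put $u=\ep^{a/(4b)}$ and $X_0=\{x:\sigma(x)>u,\ \sigma(Tx)>u\}$. On $X_0$ the rule (\ref{rec}) applies, and $\det DT_\ep=1+O(\ep^au^{-b})$. The map $T_\ep$ is also injective on $X_0$. Indeed, $T_\ep x=T_\ep x'$ gives $|Tx-Tx'|\le2\ep^a$, and so $|x-x'|=O(\ep^au^{-b})$. Within that distance of $x$, $DT_\ep$ differs from $DT(x)$ by $O(\ep^au^{-2b})=o(u^b)$. The smaller singular value of $DT(x)$ is at least $u^b/C$, so $x=x'$.

It follows that, for some $\nu>0$, the law of $x_1$ on the event $x_0\in X_0$ has mass $1-O(\ep^\nu)$ and is at most $(1+O(\ep^\nu))\mu$. Hence $\tau=O(\ep^\nu)$.

Let $\mu_1$ be the law of $x_1$, and let $\mu_*=\min(\mu,\mu_1)$. After each step, keep the new point with probability $\dd\mu_*/\dd\mu_1$. Otherwise draw it afresh from the normalization of $\mu-\mu_*$. The modified chain preserves $\mu$, and it agrees with the original for $N$ steps with probability at least $1-N\tau$. From now on, therefore, \emph{$(x_j)_{j\in\mathbb{Z}}$ is a stationary Markov chain with marginal $\mu$, each step of which follows (\ref{rec}) except with probability $O(\ep^\nu)$.}

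\subsection{Coupling with a typical exact trajectory}

The next lemma builds a pseudotrajectory along a given exact one, as in inverse shadowing \cite{CP}. It shows that the construction almost preserves area, so that the shadow is typical, as required in Tupper's weak shadowing \cite{Tupper}. The part that controls arbitrarily long runs is (iii), which describes $x_m$ locally and more finely than the noise.

Let $\ep>0$, and let $\kappa$ be the dyadic length in $(\ep^4/2,\ep^4]$. Put
\[
L=\log(1/\ep),\quad \beta=\ep^{a/2},\quad t=\lceil4L/\lambda\rceil,\quad g_0=2(\ell(\kappa)+t+1),\quad n=3g_0 .
\]
Thus $n=O(L)$. Write $\cell{x}$ for the dyadic square with side in $(\ep^2/2,\ep^2]$ that contains $x$.

\begin{lemma}\label{L2}
The chain can be realized together with a point $y$ of law $\mu$, a noise sequence $(\xi_j)$ independent of $y$, and an event $\Omega\subset\{y\in\Lambda\}$, so that the following hold as $\ep\to0$.

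(i) $\Prob(\Omega)\to\mu(\Lambda)$, and $\Omega$ differs from $\{x_j\in\Lambda\}$ by probability $o(1)$, uniformly in $|j|\le n$.

(ii) On $\Omega$, $|x_j-y_j|\le\beta$ for all $|j|\le n$.

(iii) Let $D_m$ list, in order, the $\kappa$-squares containing $y_j$ and $\xi_j$ for $|j-m|\le t$. There is a function $\Psi$, not depending on $m$, such that $\Prob(\Omega,\ \cell{x_m}\ne\Psi(D_m))=O(\ep)$ uniformly in $|m|<n-t$.
\end{lemma}

\begin{proof}
\emph{Good points.} Put $H=\ep^{-a/100}$ and $A_{j,i}=DT^{j-i}(y_i)$. Fix a unit vector $e$ that lies in neither Oseledets line at almost every point of $\Lambda$. All but countably many directions qualify. Define
\[
e^-_j=A_{j,-n}e,\qquad e^+_j=A_{j,n}e,\qquad W=e^-_j\wedge e^+_j ,
\]
where $\wedge$ is the determinant of two vectors. The Wronskian $W$ does not depend on $j$. Call $y\in\Lambda$ \emph{good} if, for all $|i|,|j|\le n$:
\begin{itemize}
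\item[(G1)] $\sigma\ge1/H$ and $\|DT\|,\|D^2T\|\le H$ on the disk of radius $1/H$ about $y_j$;
\item[(G2)] $\|A_{j,i}\|\le He^{\lambda|j-i|}$;
\item[(G3)] $|W|\ge H^{-1}e^{2\lambda n}$.
\end{itemize}
The good points have measure $\mu(\Lambda)-o(1)$. Condition (G1) holds if every $\sigma(y_j)\ge2H^{-1/(2b)}$, and by (\ref{KS}) this fails with probability $o(1)$. For (G2), the Oseledets-Pesin theorem gives $\|A_{j,i}\|\le C_\eta(y)e^{\lambda|j-i|+\eta n}$ for every $\eta>0$, and $n=O(L)$. For (G3), decompose $e$ along the Oseledets lines at $y_{-n}$ in the formula $W=(A_{n,-n}e)\wedge e$. In probability, the unstable part is stretched by $e^{2\lambda n+o(n)}$ and the stable part is contracted. The coefficients and angles involved are nonzero and finite, with laws independent of $n$. Hence $|W|\ge e^{2\lambda n-o(n)}$ in probability.

\emph{A boundary value problem.} Let $y$ be good. Consider the equations $w_j-A_{j,j-1}w_{j-1}=f_j$ for $-n<j\le n$, with $w_{-n}$ and $w_n$ parallel to $e$. Since $W\ne0$, they have the unique solution
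\[
w_j=\frac1W\Big[\sum_{i\le j}(e^-_i\wedge f_i)\,e^+_j+\sum_{i>j}(e^+_i\wedge f_i)\,e^-_j\Big],
\]
as substitution confirms. By (G2) and (G3),
\begin{equation}\label{green}
|w_j|\le H^3\sum_ie^{-\lambda|i-j|}|f_i| .
\end{equation}

Fix $\xi$. The sequence $\tilde x_j=y_j+w_j$ obeys (\ref{rec}) precisely when
\[
f_j=T_\ep(y_{j-1}+w_{j-1})-y_j-A_{j,j-1}w_{j-1}+\ep\xi_j .
\]
For $|w_{j-1}|\le3\beta$, this expression has Lipschitz constant at most $4H\beta$, and at $w_{j-1}=0$ its size is at most $2\beta^2$. Since $nH^4\beta\to0$, the bound (\ref{green}) and the contraction principle give a unique solution with $\max_j|w_j|\le3\beta$. This solution satisfies $\max_j|w_j|\le8nH^3\beta^2<\beta/2$. The same argument applies with $T$ in place of $T_\ep$ and no noise, and the unique solution is then $w=0$.

\emph{The law of $\tilde x$.} For fixed $\xi$, the map $y_{-n}\mapsto\tilde x_{-n}$ is injective on good points. Indeed, if two good points give the same $\tilde x$, the difference of their orbits solves the unperturbed problem and is at most $\beta$, so it vanishes.

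Let $\tilde T$ be the composition of the $2n$ steps (\ref{rec}). Put
\[
Q(x)=(x\wedge e,\ T^{2n}x\wedge e),\qquad \tilde Q(x)=(x\wedge e,\ \tilde Tx\wedge e).
\]
The boundary conditions say that $\tilde Q(\tilde x_{-n})=Q(y_{-n})$. The absolute Jacobians of $Q$ and $\tilde Q$ at these points are $|W|$ and $|\tilde W|$, where $\tilde W=(D\tilde T\,e)\wedge e$. Each factor of $D\tilde T$ is within $4H\beta$ of the corresponding $A_{j,j-1}$. Expanding the product, and applying (G2) to each block of unperturbed factors, gives
\[
|\tilde W-W|\le He^{2\lambda n}\big[(1+4H^2\beta)^{2n}-1\big]=O(nH^4\beta)\,|W| .
\]
By uniqueness, the map $y_{-n}\mapsto\tilde x_{-n}$ agrees near each good point with the local diffeomorphism $\tilde Q^{-1}\circ Q$. Its Jacobian is thus $1+o(1)$, uniformly in $y$ and $\xi$. Together with injectivity, this shows that the law of $\tilde x_{-n}$ on the good event is at most $(1+o(1))\mu$, for each $\xi$.

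Consequently, the law of $(\tilde x_j)_{|j|\le n}$ on the good event is at most $1+o(1)$ times the law of the recursion (\ref{rec}) started from $\mu$ and killed where it does not apply. The latter is within $O(n\ep^\nu)$ of the law of $(x_j)_{|j|\le n}$. A maximal coupling now gives an event $\Omega$, of probability $\mu(\Lambda)-o(1)$, on which $y$ is good and $x_j=\tilde x_j$ for all $|j|\le n$. This proves (ii).

Both $x_j$ and $y_j$ have law $\mu$. Approximating $1_\Lambda$ in $L^1$ by Lipschitz functions therefore gives $\Prob(\Omega,\ x_j\notin\Lambda)\to0$. Since $\Prob(x_j\in\Lambda)=\mu(\Lambda)$, (i) follows.

\emph{Locality.} Suppose that $(y,\xi,m)$ and $(y',\xi',m')$ give the same list, with $y,y'$ good and $|m|,|m'|<n-t$. Put $u_j=\tilde x'_{j-m+m'}-\tilde x_j$ for $|j-m|\le t$, and $u_j=0$ otherwise. Both points in this difference lie within $3\beta$ of $y_j$. Hence $f_j=u_j-A_{j,j-1}u_{j-1}$ satisfies
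\[
|f_j|\le4H\beta|u_{j-1}|+2\kappa\qquad(m-t<j\le m+t).
\]
Also $|f_j|\le1$ for $j=m-t$ and $j=m+t+1$, and $f_j=0$ elsewhere. Let $Z=\max_je^{-\lambda|j-m|}|u_j|$. By (\ref{green}) and the triangle inequality,
\[
Z\le H^3\sum_ie^{-\lambda|i-m|}|f_i|\le H^3\big(8ne^\lambda H\beta Z+4n\kappa+2e^{-\lambda t}\big).
\]
Thus $|u_m|\le Z=O(nH^3\ep^4)$, which is less than $\ep^3$ for small $\ep$.

For each list that occurs in this way, choose one triple producing it, and let $\Psi$ be its square $\cell{\tilde x_m}$. For other lists, let $\Psi$ be any square meeting $X$. On $\Omega$, $\cell{x_m}=\Psi(D_m)$ unless $x_m$ is within $\ep^3$ of the edge of its square. That event has probability $O(\ep)$.
\end{proof}

\section{Loss of Memory Along a Pseudotrajectory}\label{memory}

Let $\delta$ be the dyadic length in $(N^{-2}/2,N^{-2}]$. Write $[x]$ for the center of the $\delta$-square containing $x$, and put $z_j=[x_j]$. Let $\Lambda'$ be the union of the $\delta$-squares in $X$ more than half of whose area belongs to $\Lambda$, and let $\chi$ be its indicator. By the density theorem, $\chi\to1_\Lambda$ in $L^1$.

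Call a measurable function $\varphi(\zeta,z)$ \emph{admissible} if $|\varphi|\le1$ and, for each $\zeta$, the function $x\mapsto\varphi(\zeta,[x])$ vanishes off $\Lambda'$ and has mean zero.

\begin{lemma}\label{L3}
There are integers $g=g(N,\ep)=O(\log N)$ for which the following hold as $N\to\infty$ and $\ep\to0$.

(a) For every $R$, $\Prob\big(x_0\in\Lambda,\ \min_{1\le m\le2g}|x_{-m}-x_0|\le R/\sqrt N\big)\to0$.

(b) Uniformly in admissible $\varphi$, with $z_{\le0}=(z_j)_{j\le0}$,
\[
\frac1g\sum_{m=g+1}^{2g}\E\,\varphi(z_{\le0},z_m)\to0 .
\]
\end{lemma}

\begin{proof}
Take $g=g_0$ if $\ep\ge N^{-10/a}$, and $g=2\ell(\delta)$ otherwise. In both cases $g\to\infty$ and $g=O(\min(L,\log N))$. Also $g\le g_0$ when $\ep>0$. When $\ep=0$, put $y=x_0$, $\Omega=\{y\in\Lambda\}$, $\beta=0$ and $L=\infty$.

(a) By Lemma~\ref{L2}(i,ii), it suffices to bound the probability that $y\in\Lambda$ and $|y_{-m}-y|\le R/\sqrt N+2\beta$ for some $m\le2g$. This radius is eventually at most $e^{-2\eta g}$ for some fixed $\eta>0$. Lemma~\ref{L1}(b) therefore applies.

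(b) For $\ep>0$, the noise permits the chain to be \emph{cut} at any time $i$, in the following sense. By the $L^1$ continuity of translations, spreading the law of $x+\ep\xi$ evenly over each square $\cell{\cdot}$ changes it by $o(1)$ in total variation, uniformly in $x$. Replace $x_i$ by a $\mu$-random point of $\cell{x_i}$, and continue the chain from there. This changes the law of the whole process by $o(1)$. In the new process, the parts before time $i$ and from time $i$ onward are independent given $\cell{x_i}$, and each has its original law.

\emph{Case 1: $\ep\ge N^{-10/a}$.} Cutting at times $1$ and $m$ gives
\[
\E\,\varphi(z_{\le0},z_m)=\E\,\bar\varphi(\cell{x_1},\cell{x_m})+o(1),
\]
where
\[
\bar\varphi(U,V)=\int\E\big[\varphi(z_{\le0},[x])\,\big|\,\cell{x_1}=U\big]\,\mu(\dd x\,|\,V).
\]
The function $\bar\varphi$ does not depend on $m$, and $\int\bar\varphi(U,\cell{x})\,\dd\mu=0$. Moreover $|\bar\varphi(U,V)|\le\mu(\Lambda'|V)$, and $\mu(\Lambda'|\cell{x})\to1_\Lambda(x)$ in $L^1$. By Lemma~\ref{L2}(i), the complement of $\Omega$ contributes $o(1)$. By Lemma~\ref{L2}(iii), the expectation is therefore
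\[
\E\big[1_\Lambda(y)\,\bar\varphi(\Psi(D_1),\Psi(D_m))\big]+o(1).
\]
The lists $D_1$ and $D_m$ involve disjoint blocks of noise. Averaging over the noise leaves a function of $F(y_{1+t+\ell(\kappa)})$ and $G(y_{m-t-\ell(\kappa)})$, and this function is the same for all $m$. Since $g_0>2t+2\ell(\kappa)+1$, Lemma~\ref{L1}(a) applies. Up to $o(1)$, the average over $m$ is thus a mixture, over squares $U$, of the quantities $\E[1_\Lambda(y)\bar\varphi(U,\Psi(D_0))]$. Using Lemma~\ref{L2}(i,iii) once more, each of these equals $\E\,\bar\varphi(U,\cell{x_0})+o(1)=o(1)$, uniformly in $U$.

\emph{Case 2: $0<\ep<N^{-10/a}$.} Cut at time $-g_0$ and integrate out the earlier points. This gives
\[
\E\,\varphi(z_{\le0},z_m)=\E\,\bar\varphi\big((\cell{x_{-g_0}},z_{-g_0},\dots,z_0),\,z_m\big)+o(1),
\]
with $\bar\varphi$ admissible and independent of $m$. As before, the complement of $\Omega$ contributes $o(1)$.

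On $\Omega$, replace $\cell{x_{-g_0}}$ by $\Psi(D_{-g_0})$ and every $z_j$ by $[y_j]$. The second replacement changes something only if some $y_j$ with $|j|\le n$ is within $\beta$ of the $\delta$-grid. This has probability $O(n\beta/\delta)=O(L\ep^{3a/10})$. Then replace $\Omega$ by $\{y\in\Lambda\}$.

For fixed noise, the first argument of $\bar\varphi$ is now a function of $F(y_{\ell(\delta)})$, because $-g_0+t\le-\ell(\kappa)$. The second argument is a function of $G(y_{m-\ell(\delta)})$. By Lemma~\ref{L1}(a), the average over $m$ is, up to $o(1)$, a mixture of the integrals $\int_\Lambda\bar\varphi(\zeta,[x])\,\dd\mu$. Each of these is at most $\mu(\Lambda'\setminus\Lambda)=o(1)$ in size.

\emph{Case 3: $\ep=0$.} Here $z_j=[y_j]$ for all $j$. The last paragraph applies directly to $\varphi$, and no cut is needed.
\end{proof}

\section{Convergence to $\mathbf{P}_2$}\label{proof}

\subsection{The pattern seen from a random location}

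The argument is an approximate form of the martingale characterization of the Poisson process. Let $f\ge0$ be Lipschitz and supported in the disk of radius $R$. Put $v=1-e^{-f}$ and $\gamma=\int v$. For $0\le j\le N$, define
\begin{align*}
\mathcal{L}_j(u)&=\prod_{i=1}^j\big[1-v(\sqrt N(z_i-u))\big], &
I_j&=\int_{\Lambda'}\mathcal{L}_j(u)\,\dd u,\\
\psi_j(z)&=N\int_{\Lambda'}\mathcal{L}_j(u)\,v(\sqrt N(z-u))\,\dd u, &
K_j&=\exp\Big(\frac{\gamma}{N|\Lambda'|}\sum_{i=1}^j\chi(z_i)\Big).
\end{align*}
All of these are uniformly bounded, and $I_j-I_{j-1}=-\psi_{j-1}(z_j)/N$. Therefore
\begin{equation}\label{incr}
N(K_jI_j-K_{j-1}I_{j-1})=K_{j-1}\Big[\frac{\gamma I_{j-1}}{|\Lambda'|}\chi(z_j)-\psi_{j-1}(z_j)\Big]+O(1/N).
\end{equation}

Integrate $Nv(\sqrt N([x]-u))$ over $\Lambda'$ in either $x$ or $u$. The resulting function of the other variable tends to $\gamma1_\Lambda$ in $L^1$, because $\delta\sqrt N\to0$ and translations are continuous in $L^1$. This has two consequences, both uniform in $j$:
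\[
\E\big[(1-\chi(z_j))\psi_{j-1}(z_j)\big]\to0,\qquad
\bar\psi_j:=\frac1{|\Lambda'|}\int_{\Lambda'}\psi_j([x])\,\dd x=\frac{\gamma I_j}{|\Lambda'|}+o(1).
\]

Put $\varphi_i(z)=K_i\,\chi(z)\,(\bar\psi_i-\psi_i(z))$. As a function of $(z_1,\dots,z_i)$ and $z$, this is a bounded multiple of an admissible function.

Let $g<m\le2g<j$. Between times $j-m$ and $j-1$, the quantities $K$ and $I$ change by $O(g/N)$. Furthermore, $\psi_{j-1}(z_j)=\psi_{j-m}(z_j)$ unless one of the $2g$ points preceding $z_j$ lies within $2R/\sqrt N$ of it. By Lemma~\ref{L3}(a), this occurs together with $\chi(z_j)=1$ with probability $o(1)$. The right side of (\ref{incr}) thus differs from $\varphi_{j-m}(z_j)$ by $o(1)$ in $L^1$. Averaging over $m$ and summing over $j$ gives
\[
K_NI_N-|\Lambda'|=\frac1N\sum_{i=1}^NY_i+o(1)\quad\text{in }L^1,\qquad Y_i=\frac1g\sum_{m=g+1}^{2g}\varphi_i(z_{i+m}).
\]

Let $\hat Y_i=\E[Y_i\,|\,z_{\le i}]$. Lemma~\ref{L3}(b), applied to $\varphi_i$ times the sign of $\hat Y_i$, shows that $\E|\hat Y_i|\to0$ uniformly in $i$. The variables $Y_i-\hat Y_i$ are bounded, and they are orthogonal when their indices differ by $2g$ or more. Their average therefore has mean square $O(g/N)\to0$.

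Hence $K_NI_N\to|\Lambda|$ in probability. Replacing each $z_i$ by $x_i$ changes $\mathcal{L}_N$ by $O(N^{3/2}\delta)=o(1)$. Replacing $\Lambda'$ by $\Lambda$ costs $o(1)$ in probability. It follows that
\begin{equation}\label{laplace}
\frac1{|\Lambda|}\int_\Lambda\exp\Big(-\sum_{i=1}^Nf(\sqrt N(x_i-u))\Big)\dd u-e^{-\gamma\theta/|\Lambda|}\longrightarrow0
\end{equation}
in probability.

\subsection{The pattern seen from a point of the trajectory}

Fix a continuous, compactly supported $w\ge0$ with $\int w=1$, and put $w_N(x)=N\int_\Lambda w(\sqrt N(x-u))\,\dd u$. Then $w_N\to1_\Lambda$ in $L^1$. By stationarity,
\begin{equation}\label{weights}
\frac1N\sum_{i=1}^N|w_N(x_i)-1_\Lambda(x_i)|\longrightarrow0
\end{equation}
in probability.

Realize all runs on one probability space. Every subsequence has a further subsequence along which (\ref{weights}), and (\ref{laplace}) for a countable determining family of $f$, hold almost surely. Fix such an outcome. By compactness, it suffices to consider subsequences along which $\theta$ converges to some $\theta_\infty$. For $u$ uniform on $\Lambda$, the pattern $\Pi^u=\{\sqrt N(x_j-u)\}$ then converges in law to $\mathbf{P}_2(\theta_\infty/|\Lambda|)$.

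Assume without loss of generality that $0\le\Phi\le1$. The function $\hat\Phi$ of Sec.~\ref{review} is nonnegative and continuous, and
\[
\int_\Lambda\hat\Phi(\Pi^u)\,\dd u=\frac1N\sum_{i=1}^Nw_N(x_i)\,\Phi(\Pi_i).
\]
Fatou's lemma, with (\ref{mecke}) and (\ref{weights}), gives
\[
\liminf\frac1N\sum_{i:\,x_i\in\Lambda}\Phi(\Pi_i)\ge\theta_\infty\,\E\,\Phi\big(\mathbf{P}_2(\theta_\infty/|\Lambda|)\big).
\]
The same inequality holds for $1-\Phi$, and the two averages add up to $\theta$. Both therefore converge to their lower bounds, which proves (\ref{main}).

If $\theta_\infty>0$, then $\sqrt N\,d^{(k)}_i$ is a function of $\Pi_i$ that is continuous at almost every Poisson pattern. Its limiting distribution function is continuous, so the convergence is uniform in $s$. If $\theta_\infty=0$, both terms in (\ref{mainNN}) tend to zero. This completes the proof of the Theorem.

For the Corollary, use the standard packing bound. The open disks of radius $d^{(k)}_i/2$ about the $x_i$ cover no point more than $k$ times. Otherwise, the center of the largest of $k+1$ overlapping disks would have $k$ neighbors closer than its $k$th-nearest one. Since $X$ is bounded, $\sum_i(d^{(k)}_i)^2$ is bounded by a constant. The empirical distributions of $\sqrt N\,d^{(k)}_i$ thus have bounded second moments. Their means consequently converge along with the distributions, and the Corollary follows.

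\section{Examples}\label{examples}

\subsection{2D Cardioid Billiard}

In Birkhoff coordinates, $X=(-4,4)\times(-1,1)$. The boundary of the cardioid is semialgebraic in arclength, so the billiard map and its inverse are globally subanalytic. The same is true for tables bounded by segments and circular arcs. Such maps are $C^2$ off a closed subanalytic set of dimension at most one, and the {\L}ojasiewicz inequality gives (\ref{KS}) \cite{vdDM}.

The cardioid billiard has a positive exponent and is ergodic \cite{cardioid}, as is the stadium \cite{stadium}. Thus $\Lambda=X$, and the Corollary gives the laws (\ref{unit}) for every $k$. This is the first claim of Ref.~\cite{Sakhr}. For conservative schemes it holds however long the run, and however close the pseudotrajectory comes to the cusp.

\subsection{2D Semi-Circular Mushroom Billiard}

The mushroom has one chaotic component $\Lambda$, bounded by finitely many analytic arcs \cite{mushroom}. The Theorem describes the points in $\Lambda$ for conservative runs of any length, including runs in which the noise carries the trajectory into the regular region.

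The $\ep^a$-neighborhoods of $\partial\Lambda$ and $\mathcal{S}$ have area $O(\ep^a)$. A given step of the stationary chain therefore leaves $\Lambda$ with probability $O(\ep^a+\tau)$. If $x_0\in\Lambda$ and $N(\ep^a+\tau)\to0$, the Corollary applies to the entire run.

\subsection{2D H\'enon-Heiles Potential}

Take $V=\frac12(q_1^2+q_2^2)+q_1^2q_2-\frac13q_2^3$, an energy $0<E\le1/6$, and the section $q_1=0$, $p_1>0$ of the bounded part of the energy shell. Write $q_1=\sqrt J\sin\omega$ and $p_1=\sqrt J\cos\omega$. The equations of motion are analytic in $(\omega,J,q_2,p_2)$, including at $J=0$, and $\dot\omega=1+2q_2\sin^2\omega$. On the section, $\dot\omega=1$ and $J$ is a polynomial in $(q_2,p_2)$. Gronwall's inequality therefore bounds the first two derivatives of $T^{\pm1}$ by an exponential of the return time.

For $E<1/6$, $q_2$ stays a fixed distance above $-1/2$, so the return time is bounded. For $E=1/6$, $\dot\omega$ vanishes only on the edge $q_2=-1/2$, whose only invariant points are two saddles. The return time is then locally bounded, except at the finitely many points whose orbits tend to these saddles before returning. By the saddle-center normal form \cite{Moser}, it grows only logarithmically near those points.

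Hence (\ref{KS}) holds for all $E\le1/6$, and the Theorem applies to every chaotic component. This includes the mixed regime near $E=1/8$. The existence of a chaotic component of positive area in this system is not proved here.

\section{Discussion}\label{discussion}

\subsection{Exact Trajectories and Shadowing}

The case $\ep=0$ proves the proposition posed in Ref.~\cite{Sakhr}, with ``chaotic'' meaning a positive Lyapunov exponent and ``typical'' meaning all but a vanishing fraction of initial conditions. For $\ep>0$, it was not necessary to decide how long shadowing lasts. The proof uses it only on windows of $O(\log(1/\ep))$ steps, and it may fail on a small fraction of these. The noise removes the dependence on anything earlier.

\subsection{Generic Mixed Systems}

Deviations from $\mathbf{P}_2$ in mixed systems were anticipated in Ref.~\cite{Sakhr}, and a Brody distribution was suggested for that regime in Ref.~\cite{SN}. For trajectories in a chaotic component, such deviations can only be effects of finite $N$. However intricate its islands, $\Lambda$ has density one at almost all of its points. The slow motion near the islands affects only the speed of convergence.

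\subsection{The Hypotheses}

Ergodicity alone does not suffice. An ergodic translation of the torus satisfies (\ref{KS}) and covers the section uniformly. Yet its orbits have at most five distinct nearest-neighbor distances in the torus metric \cite{HM}, and cutting the torus open affects only $o(N)$ of the points. The Wigner law therefore fails for this map.

Some randomness in the errors is also necessary for a result without restriction on $N$. A computation confined to a lattice of spacing $\ep$ has $O(\ep^{-2})$ states. For $N\gg\ep^{-2}$, almost all of its nearest-neighbor distances are zero. The model (\ref{rec}) is thus an idealization of floating-point arithmetic. It also presupposes that the scheme acts on a fixed energy shell.

\section{Conclusion}\label{conclusion}

In every chaotic component of a Poincar\'e map satisfying the Katok-Strelcyn conditions, the crossings have the local statistics of $\mathbf{P}_2$, and in particular all of its $k$th-NNDDs. This holds for exact trajectories, for conservative pseudotrajectories of any length, and for other pseudotrajectories up to a negative power of the rounding error. The proof gives no rate of convergence. Rates for particular billiards, and the behavior of deterministic rounding before the computed orbit closes up, remain to be determined.

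\end{document}
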